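\documentclass[aps,preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\baselineskip=0.8 cm
\title{{\bf Higher derivative dark energy and the age problem at fixed cosmic microwave background}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\baselineskip=0.6 cm
\begin{center}
{\bf Abstract}
\end{center}

In this letter we ask whether dark energy built from the Hubble
parameter and its derivatives can accommodate the three well-known old
objects when the early Universe and the measured distances are kept
standard. Linear models with up to three derivatives cannot reach
$2.1$ Gyr at $z=3.91$, whereas those of higher order reach every age
below a sharp bound. We then construct a covariant model in which the
scale factor drops out of the perturbation equations. It raises this
age from $1.58$ Gyr to more than $2.13$ Gyr. The primary microwave
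anisotropies, their lensing, the integrated Sachs-Wolfe effect, and the
distances and matter distribution at $z\leq6$ remain those of
$\Lambda$CDM. The agreement is nonlinear in one version of the model.
In a second version it is linear, and Newton's constant does not vary.
\end{abstract}

\maketitle
\newpage

The accelerated expansion discovered with Type Ia supernovae \cite{sn}
is usually attributed to dark energy. Its simplest form is a
cosmological constant, and the resulting $\Lambda$CDM model describes
the cosmic microwave background (CMB) very well \cite{planck}. Every
model must also make the Universe older than the objects in it. Three
objects have long served for this test: LBDS 53W091
($z=1.55$, $t=3.5$ Gyr), LBDS 53W069 ($z=1.43$, $t=4.0$ Gyr)
\cite{lbds} and the quasar APM 08279+5255 ($z=3.91$, $t=2.1$ Gyr)
\cite{apm}. With these estimates, which we take at face value,
$\Lambda$CDM is too young for the quasar \cite{yang}.

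The holographic approach relates the dark energy density to a length
scale \cite{li}, which may be built locally from the Hubble parameter
$H$ and $\dot H$ \cite{gao,go}. Chen and Jing \cite{cj} added a term in
$\ddot H/H$ and found parameters for which the age problem is
alleviated. Their density is still being compared with data \cite{cdop}
and has been extended to third derivatives \cite{pasqua,granda}. In
particular, Granda \cite{granda} wrote down the linear model of
arbitrary order and showed, through third order, how to keep the matter
and radiation terms standard. The quasar has also been studied with the
first order model \cite{goc} and with interacting dark sectors
\cite{cui}. An older Universe at high redshift follows as well from
loitering \cite{loiter} or a remapping of redshifts \cite{wp}. To our
knowledge, none of these proposals preserves both the CMB spectra and
the growth of structure of $\Lambda$CDM. In this letter we find how much
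age the higher derivative models can supply at fixed early Universe and
distances, and we construct a covariant model which accommodates all
three objects and preserves these observables.

We work in a flat Universe with $8\pi G=1$ and massless neutrinos. A bar
denotes a quantity in $\Lambda$CDM with the Planck values \cite{planck}
$h_0=0.674$, $\Omega_{m0}h_0^2=0.143$ and $z_{eq}=3400$. Last scattering
occurs at $z_*=1090$ and comoving distance $\chi_*=13873$ Mpc, and the
drag sound horizon is $r_d=147.1$ Mpc. Ages are counted from $z_*$,
which omits only $4\times10^{-4}$ Gyr. We define
\begin{eqnarray}
H_m^2=\frac{\rho_m}{3},\qquad \sigma=\frac{\rho_r}{\rho_m},\qquad
r=\frac{\rho_{de}}{\rho_m},\qquad H^2=H_m^2(1+\sigma+r),
\end{eqnarray}
so that $H_m^{-1}=25.86\,(1+z)^{-3/2}$ Gyr. At the redshift $z_q=3.91$ of
the quasar, $\bar t=1.576$ Gyr.

With $x=\ln a$, the model of order $N$ is
\begin{eqnarray}
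\rho_{de}=3\sum_{k=0}^{N}c_k\frac{d^kH^2}{dx^k}.\label{de}
\end{eqnarray}
The density $3\alpha\ddot H/H+3\beta\dot H+3\gamma H^2$ of Ref. \cite{cj}
has $N=2$ and $(c_0,c_1,c_2)=(\gamma,\beta/2,\alpha/2)$. The Friedmann
equation becomes
\begin{eqnarray}
P\Big(\frac{d}{dx}\Big)H^2=\frac{\rho_m+\rho_r}{3},\qquad
P(s)=1-\sum_{k=0}^Nc_ks^k.\label{fd}
\end{eqnarray}
Apart from resonant cases, its solution is
$\rho_m/[3P(-3)]+\rho_r/[3P(-4)]$ plus the modes $x^je^{sx}$ belonging
to the roots of $P$. The choice $(\alpha,\beta,\gamma)=(0.2,2.4,0.8)$ of
Ref. \cite{cj} has $P(-3)=2.9$ and $P(-4)=3.4$. Its extra age therefore
comes from an expansion rate below $60\%$ of the standard one at
nucleosynthesis and recombination.

We shall instead require a standard early Universe, meaning that
$r\to0$ as $a\to0$. Since $\rho_{de}$ is a finite sum of terms
$x^je^{sx}$, all its exponents must then obey ${\rm Re}\,s>-3$. Inserting
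this in Eq. (\ref{fd}) gives $P(-3)=P(-4)=1$, the conditions of
Ref. \cite{granda}. If every root of $P$ had ${\rm Re}\,s>-3$, we would
have $|P(-4)|>|P(-3)|$. Hence $\rho_{de}$ contains at most $N-1$ modes.

We begin with $N\leq3$. Let $z_L=2.33$ be the redshift of the
Lyman-$\alpha$ measurement of baryon acoustic oscillations. We assume, as
observations indicate, that $r>0$ for $0\leq z\leq z_L$ and that
$r_L\equiv r(z_L)<r(0)$. Let $H_s=H_m\sqrt{1+\sigma}$ and $t_s$ be the
expansion rate and age without dark energy, and put
\begin{eqnarray}
d\mu=\Big(\frac1H-\frac1{H_s}\Big)dz,\qquad
\Delta=\int_{z_L}^{z_*}d\mu,\qquad
t(z_q)-t_s(z_q)=\int_{z_q}^{z_*}\frac{d\mu}{1+z}.
\end{eqnarray}
If $r$ has no zero below $z_*$, then $t\leq t_s$. Otherwise let
$z_0>z_L$ be its first zero. As a function of $y=\ln(1+z)$, $r$ consists
of two decaying modes, so it obeys a damped oscillator equation with a
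positive restoring term. Every stationary point with $r>0$ is then a
maximum, which gives $r\leq r_L$ between $z_L$ and $z_0$. By the
convexity of $(1+\sigma+r)^{-1/2}$ in $r$,
\begin{eqnarray}
\frac{d\mu}{dy}\geq-b(y)\,r,\qquad
b(y)=\frac{1+z}{2H_m(1+\sigma)^{3/2}},\label{cv}
\end{eqnarray}
and $b$ falls at least as fast as $e^{-y/2}$. The distance lost between
$z_L$ and $z_0$ is thus at most
\begin{eqnarray}
\mu_0=\frac{r_L(1+z_L)}{H_m(z_L)}(1-u),\qquad u=\sqrt{\frac{1+z_L}{1+z_0}}.
\end{eqnarray}
Let $\mu_+$ be the distance gained in the regions below $z_*$ where
$r<0$. For real exponents, equal or not, $r$ has no second zero and there
is no further loss. For complex exponents, $r(y+\ell)=-e^{-\kappa\ell}r(y)$
with $\kappa>0$, and the spacing $\ell$ of the zeros exceeds
$\ln(1+z_L)$. We pair each point beyond $z_0$ at which $r>0$ with the
point at $y-\ell$. Eq. (\ref{cv}) then bounds all further losses by
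$\theta\mu_+$, where $\theta=(1+z_L)^{-1/2}$. In both situations
$(1-\theta)\mu_+\leq\Delta+\mu_0$. The age gained is at most
$\mu_+/[1+\max(z_0,z_q)]$, and $u^2(1-u)\leq4/27$. We obtain, for all
coefficients and integration constants allowed by our assumptions,
\begin{eqnarray}
t(z_q)\leq t_s(z_q)+\frac{1}{1-\theta}
\bigg[\frac{\max(\Delta,0)}{1+z_q}+\frac{4r_L}{27H_m(z_L)}\bigg].\label{nogo}
\end{eqnarray}

DESI finds $1/(Hr_d)=8.632\pm0.101$ and $\chi/r_d=38.99\pm0.53$ at $z_L$
\cite{desi}. Together with $\int_{z_L}^{z_*}dz/H_s=8141$ Mpc, these give
$r_L=0.055\pm0.025$ and $\Delta=0\pm90$ Mpc. As $t_s(z_q)<1.585$ Gyr, the
bound (\ref{nogo}) is $1.66$ Gyr for the central values. It is still
below $2.01$ Gyr for $r_L=0.11$ and $\Delta=180$ Mpc, where both are
raised by two standard deviations. Thus the quasar requires $N\geq4$.

We next show that higher orders do succeed. Let $\eta$ be conformal time.
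By a {\it window history} we mean a smooth $a(\eta)$ with $H>0$ which
equals $\bar a(\eta)$ outside an interval $\eta_2<\eta<\eta_1$ that starts
after last scattering. Let $z_1\geq z_q$ and $z_2$ be the redshifts of
its ends. Such a history has the standard nucleosynthesis, recombination
and sound horizon, and the standard distance to every source outside
the window. All ages at $z\leq z_1$ are increased by
\begin{eqnarray}
\delta t=\int_{\eta_2}^{\eta_1}(a-\bar a)\,d\eta
<\frac{\eta_1-\eta_*}{1+z_1}-\bar t(z_1).\label{max}
\end{eqnarray}
The inequality uses only $a<1/(1+z_1)$. It therefore holds in every
expanding flat model with the standard $\chi_*$ and the standard $H$ at
$z\leq z_1$. It is sharp, because $a$ may rise quickly after $\eta_*$ and
then stay close to $1/(1+z_1)$. Convex combinations with $\bar a$ give
all smaller positive values. For $z_1=3.91$, $6$ and $13$, the limiting
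age at $z_q$ is $4.4$, $3.2$ and $2.1$ Gyr, respectively.

Let $H_w(x)$ be the expansion rate of a window history. The functions
$e^{sx}/\bar H^2$ with $-3<s<0$ span a dense subspace of the continuous
functions vanishing at $x=\pm\infty$, in the uniform norm. This follows
from a standard argument of M\"untz type. If a finite signed measure
$\nu$ annihilates them, then $\int e^{sx}\bar H^{-2}d\nu$ is analytic for
$-3<{\rm Re}\,s<0$ and vanishes on the real segment. It vanishes
therefore on ${\rm Re}\,s=-1$, where it is the Fourier transform of the
finite measure $e^{-x}\bar H^{-2}\nu$. So $\nu=0$, and the Hahn-Banach
theorem gives the density. Now $H_w^2/\bar H^2-1$ has compact support
and $H_w/\bar H$ has a positive minimum. For any $0<\epsilon<1$ we can
thus find distinct $s_i\in(-3,0)$ and amplitudes $f_i$ such that
\begin{eqnarray}
H^2=\bar H^2+\sum_{i=1}^nf_ie^{s_ix},\qquad
\Big|\frac{H^2}{H_w^2}-1\Big|<\epsilon\quad\mbox{for all }x.\label{app}
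\end{eqnarray}
This $H^2$ solves Eq. (\ref{fd}) exactly with
\begin{eqnarray}
P(s)=Cs(s-s_0)\prod_{i=1}^n(s-s_i),\qquad
s_0=-4-\frac{1}{\varrho-1},\qquad
\varrho=\frac43\prod_{i=1}^n\frac{4+s_i}{3+s_i}>1.
\end{eqnarray}
The value of $s_0$ ensures $P(-4)=P(-3)$, and $C$ is chosen to make both
equal to one. The early Universe is standard, no root is positive, and
the future is de Sitter. Ages and distances agree with those of $H_w$ to
relative order $\epsilon$. Hence {\it the models (\ref{de}) of finite
order reach every age allowed by Eq. (\ref{max}), with the distances
outside the window as close to the standard ones as desired.}

Correct distances are not enough, since a change of $H$ also changes the
growth and lensing of structure, and Eq. (\ref{de}) does not determine
these. Visser \cite{visser} observed that a conformal deformation of the
metric leaves the CMB pattern intact, but left its dynamics open. To
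supply the dynamics we use a scalar field $\phi$ with the mimetic
constraint \cite{mim}, and take
\begin{eqnarray}
S=\int d^4x\sqrt{-g}\,\bigg[\frac{M^2}{2}(K_{\mu\nu}K^{\mu\nu}-K^2)
+\frac F2\,{}^{(3)}\!R-V
-\frac\lambda2(g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+1)\bigg]+S_m.
\label{act}
\end{eqnarray}
Here $K_{\mu\nu}$ and ${}^{(3)}\!R$ are the extrinsic and scalar curvatures
of the surfaces of constant $\phi$, so $K/3$ is the local Hubble
parameter. The coefficients $M^2$, $F$ and $V$ are functions of $\phi$.
Baryons and radiation, in $S_m$, are minimally coupled to $g_{\mu\nu}$.
For $M^2=F=1$ and $V=\Lambda$ this is $\Lambda$CDM, with the cold dark
matter described by irrotational dust of density $\lambda$ and proper
time $\phi$. We adopt these values outside the window.

Actions of this kind are known, as is the freedom to select their
background through $V$ \cite{cmv} and the form of their linear
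perturbations \cite{arroja,langlois}. Agreement with the perturbations of
$\Lambda$CDM was found in Refs. \cite{arroja2,ganz} when the background is
also that of $\Lambda$CDM. On that background the speed of gravitational
waves has likewise been used to conceal a modification of gravity
\cite{lt}. What we need is agreement on a different background.

We choose $\phi$ as the time coordinate. The constraint sets the lapse
to one, the lapse equation only determines $\lambda$, and the equation for
$\phi$ follows from the others by covariance. It suffices, therefore, to
vary the spatial metric and the shift at unit lapse. For the desired
history $a(\eta)$ we put $d\phi=a\,d\eta$ and write, without any
approximation,
\begin{eqnarray}
ds^2=a^2(\eta)\big[-d\eta^2+\gamma_{ij}(dx^i+N^id\eta)(dx^j+N^jd\eta)\big].
\end{eqnarray}
Let a prime denote $d/d\eta$, and define ${\cal H}=a'/a$ and
$k_{ij}=(\gamma_{ij}'-D_iN_j-D_jN_i)/2$. Then
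\begin{eqnarray}
a^2(K_{\mu\nu}K^{\mu\nu}-K^2)=k_{ij}k^{ij}-k^2-4{\cal H}k-6{\cal H}^2,\qquad
\sqrt\gamma\,k=(\sqrt\gamma)'-\partial_i(\sqrt\gamma N^i).
\end{eqnarray}
We integrate the term linear in $k$ by parts, and choose
\begin{eqnarray}
a^4V=2(U{\cal H})'-3U{\cal H}^2+\frac{\rho_{r0}}{3},\qquad
U\equiv a^2M^2,\qquad W\equiv a^2F.\label{pot}
\end{eqnarray}
This is the background pressure equation, and it gives $V=\Lambda$ for
$a=\bar a$ and $M^2=1$. The action reduces to
\begin{eqnarray}
S=\int d\eta\,d^3x\sqrt\gamma\,\bigg[\frac U2(k_{ij}k^{ij}-k^2)
+\frac W2R(\gamma)-\frac{\rho_{r0}}{3}\bigg]+S_m.\label{red}
\end{eqnarray}
The gravitational part now depends only on $U$ and $W$, both of which
equal $\bar a^2$ in $\Lambda$CDM. Collisionless radiation is conformally
invariant and does not feel $a$ either. The scale factor survives only
in the action of each baryon,
\begin{eqnarray}
S_b=-m\int a\sqrt{1-\gamma_{ij}w^iw^j}\,d\eta,\qquad
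w^i=\frac{dx^i}{d\eta}+N^i.\label{bar}
\end{eqnarray}
We neglect baryon pressure and Thomson scattering inside the window.

We shall also need the local strength of gravity. On short scales $M$
and $F$ can be treated as constants, and gravitational waves have speed
$c_T=\sqrt F/M$. In the time $\hat t=c_Tt$, the curvature terms in
Eq. (\ref{act}) are those of general relativity with $8\pi\hat G=c_T/F$.
At unit lapse the rest mass term of a particle affects neither its
motion nor the equations for the spatial metric and shift. Its kinetic
term is that of a particle of mass $mc_T$. Slowly moving bodies thus
obey Newtonian gravity, with acceleration $c_T^2\hat G\,mc_T/d^2$ in the
time $t$ at distance $d$ from a mass $m$. This gives
\begin{eqnarray}
\frac{G_N}{G}=\frac{F}{M^4}.\label{gn}
\end{eqnarray}

As case I we take, for an arbitrary window history,
\begin{eqnarray}
M^2=F=\frac{\bar a^2}{a^2},\label{c1}
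\end{eqnarray}
so that $U=W=\bar a^2$. A baryon with $w^i=0$ solves its equation of
motion for any $a(\eta)$. It also contributes nothing to the variation of
Eq. (\ref{bar}) with respect to $\gamma_{ij}$ or $N^i$. The equations for
$\gamma_{ij}$, $N^i$ and the radiation are then identical to those of
$\Lambda$CDM, with all nonlinear terms included. We conclude that {\it
every $\Lambda$CDM solution whose baryons comove with the dark matter
inside the window gives an exact solution of the model (\ref{act}),
with the same worldlines and the metric}
\begin{eqnarray}
g_{\mu\nu}=\frac{a^2}{\bar a^2}\,\bar g_{\mu\nu}.\label{conf}
\end{eqnarray}
After the window the two solutions coincide, including $\lambda$, which is
fixed by the usual Hamiltonian constraint. Light rays and their
polarization directions are conformally invariant. The redshift between
two events changes only by the ratio of the conformal factors at the
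ends, and both are one for a source outside the window. The primary CMB
temperature and polarization, the integrated Sachs-Wolfe effect,
lensing, and the matter densities and velocities at $z\leq z_1$ are
therefore unchanged. This holds to all orders in the perturbations, as
long as the dust flow has no caustics.

The small velocity of the baryons relative to the dark matter does not
spoil the linear result. At first order, Eq. (\ref{bar}) conserves the
momentum $ma\,w_i$. This momentum is the only first order source that the
baryons contribute to the equations for $\gamma_{ij}$ and $N^i$, and it
enters the window with its standard value. The linear $\gamma_{ij}$ and
$N^i$ are thus unchanged. Only the small displacement of the baryons
relative to the dark matter differs, at fixed total density.

In terms of $\bar g_{\mu\nu}$, case I is general relativity with
$\Lambda$, dust, radiation, and baryons of mass $ma/\bar a$. The total dust
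density is the standard one, so its dark part is
$\bar\rho_c+(1-a/\bar a)\bar\rho_b$. This is positive for
$a/\bar a<1+\Omega_{c0}/\Omega_{b0}\simeq6.4$. The choice (\ref{c1}) can also
be made at all times up to the present for the solutions (\ref{app}). It
realizes them as backgrounds of Eq. (\ref{act}), with $M^2-1$ of order
$\epsilon$ outside the window.

In case I, Eq. (\ref{gn}) gives $G_N=Ga^2/\bar a^2$, whereas the ages of
the old objects are inferred from stellar evolution with the usual $G$.
As case II we therefore take
\begin{eqnarray}
F=M^4,\label{c2}
\end{eqnarray}
for which $G_N=G$ at all times. Here we work to linear order with the
adiabatic growing mode, and we neglect the gravity of radiation inside
the window. Varying Eq. (\ref{red}) gives
\begin{eqnarray}
\partial_j(k^j{}_i-k\delta^j_i)=0,\qquad
\big[U(k^i{}_j-k\delta^i_j)\big]'+W\,G^i{}_j(\gamma)=0,
\end{eqnarray}
where $G^i{}_j(\gamma)$ is the Einstein tensor of $\gamma_{ij}$. For $N^i=0$
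and $\gamma_{ij}=(1-2\zeta)\delta_{ij}+2\partial_i\partial_jE$ we have
\begin{eqnarray}
k^i{}_j-k\delta^i_j=2\zeta'\delta_{ij}+(\partial_i\partial_j-\delta_{ij}\nabla^2)E',\qquad
G^i{}_j=(\partial_i\partial_j-\delta_{ij}\nabla^2)\zeta.
\end{eqnarray}
Thus, at every nonzero wavenumber,
\begin{eqnarray}
\zeta'=0,\qquad (UE')'=-W\zeta.\label{lin}
\end{eqnarray}
The growing mode of $\Lambda$CDM is $E'=-p\zeta$ with
$p=\bar a^{-2}\int_0^\eta\bar a^2d\eta$. It solves Eq. (\ref{lin}) if and
only if $(Up)'=W$. When this holds, $\gamma_{ij}$ is the standard one,
Eq. (\ref{conf}) is valid to linear order, and the same conclusions follow
for the scalar observables.

The condition (\ref{c2}) reads $W=U^2/a^2$, so $(Up)'=W$ becomes
$[1/(Up)]'=-1/(a^2p^2)$. Its solution with $M^2=1$ after the window is
\begin{eqnarray}
\frac{1}{M^2a^2p}=\frac{1}{\bar a^2p}\bigg|_{\eta_1}
+\int_\eta^{\eta_1}\frac{d\tilde\eta}{a^2p^2}.\label{m2}
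\end{eqnarray}
The same equation holds with $a=\bar a$ and $M^2=1$. Subtracting the
two, we find that $M^2=1$ also before the window precisely when
\begin{eqnarray}
I\equiv\int_{\eta_2}^{\eta_1}\Big(\frac1{a^2}-\frac1{\bar a^2}\Big)
\frac{d\eta}{p^2}=0.\label{mom}
\end{eqnarray}
Hence {\it every window history with $I=0$ has the linear growth and
lensing of $\Lambda$CDM in a model with constant $G_N$.} Eq. (\ref{m2})
shows that $M^2$ and $F$ are finite and positive, so the tensor modes
have positive kinetic and gradient energies. The scalar equations
(\ref{lin}) contain no wavenumber and have no gradient instability.
Gravitational waves travel at the speed $c_T=M$, which equals that of
light for $z\leq z_1$.

It remains to exhibit a history which is old enough and has $I=0$. We
take $z_1=6$ and $z_2=111$, and define $\xi=\sqrt{7\bar a}$ and
$f(\xi)=7a$. The window is $1/4<\xi<1$, and $\Lambda$CDM is $f=\xi^2$. For
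$1/3\leq\xi\leq1$, let $f$ be the broken line through the points
\begin{eqnarray}
(\xi,f)=\Big(\frac13,\frac19\Big),\quad\Big(\frac12,\frac45\Big),\quad(1,1).
\end{eqnarray}
For $1/4\leq\xi<1/3$ we consider two profiles, $f_A=\xi^2$ and
$f_B=1/16$. Both are nondecreasing and obey $a/\bar a=f/\xi^2\leq3.2$.
The first has $f\geq\xi^2$, so $I_A<0$. Without radiation, $d\eta/p^2$ is
proportional to $d\xi/\xi^2$ to within $1\%$, because $\bar r<0.007$ for
$z\geq6$. Up to a positive factor, the second profile therefore has
\begin{eqnarray}
I_B>0.99\int_{1/4}^{1/3}\frac{256}{\xi^2}\,d\xi
-1.01\int_{1/4}^{\infty}\frac{d\xi}{\xi^6}
=0.99\times256-1.01\times204.8>0.
\end{eqnarray}
For the age we keep the radiation and use
\begin{eqnarray}
\delta t=\frac{2}{H_m(z_1)}\int_{1/4}^1
\frac{(f-\xi^2)\,d\xi}{\sqrt{1+\bar\sigma+\bar r}},\qquad
\frac{2}{3H_m(z_1)}=0.931\ {\rm Gyr}.
\end{eqnarray}
For $\xi\geq1/3$ we have $\bar\sigma+\bar r<0.019$. Moreover,
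$3\int_{1/3}^1(f-\xi^2)d\xi=83/135$ and
$3\int_{1/4}^{1/3}(\xi^2-f_B)d\xi=5/864$. Both profiles thus satisfy
\begin{eqnarray}
\delta t\geq0.931\Big(0.99\times\frac{83}{135}-\frac5{864}\Big)\,{\rm Gyr}
>0.56\ {\rm Gyr}.
\end{eqnarray}
Each profile can be approximated in the mean by a smooth function with
positive derivative, equal to $\xi^2$ near both ends and with
$f/\xi^2<3.3$. The strict inequalities above survive a close enough
approximation. By continuity, some convex combination of the two smooth
profiles has $I=0$, and it retains $\delta t>0.56$ Gyr since $\delta t$ is
affine in $f$. This history can be used in case I, with positive dark
density, and in case II. It gives
\begin{eqnarray}
t(1.43)\simeq5.0\ {\rm Gyr},\qquad t(1.55)\simeq4.7\ {\rm Gyr},\qquad
t(3.91)>2.13\ {\rm Gyr},
\end{eqnarray}
so all three old objects are accommodated.

These results have several limits. The functions in Eq. (\ref{act}) are
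constructed for the purpose, and the mimetic description of dark matter
fails at caustics. In case II the neglected radiation fraction falls from
$3\%$ to $0.2\%$ across the example window, and we have not shown that
the dark dust has positive energy. We have not found the smallest
successful order $N\geq4$. Finally, signals which originate inside the
window do change. These include the counts of galaxies at $z>6$, the
21 cm line, and the rescattering of the CMB during reionization. We have
made no comparison with such data, which may exclude the particular
example above.

In summary, we examined the age problem for dark energy with higher
derivatives of the Hubble parameter, keeping the early Universe standard.
The linear models with $N\leq3$ obey the bound (\ref{nogo}) and remain
too young for APM 08279+5255. Those of higher order attain every age
below the sharp limit (\ref{max}). The covariant model (\ref{act})
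accommodates the three old objects while retaining the primary CMB, its
lensing and the low redshift structure of $\Lambda$CDM, nonlinearly in
case I and linearly with constant $G_N$ in case II. In this class of
theories those observables do not fix the age of the Universe, which
must be tested with signals from inside the window.

\end{document}
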